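\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[teor]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\haus{\mathcal{H}^{1}}
\def\eps{\varepsilon}
\def\W{\mathcal{W}}
\def\N{\mathcal{N}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Crystalline evolutions of general sets]{Crystalline evolutions of general sets in periodic microstructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the macroscopic limit of the forced crystalline motion of an arbitrary bounded planar set. In a chessboard medium the limit is a crystalline flow with an explicit degenerate mobility, and it is attained with an error of the order of the period, uniformly in time. This order is optimal. We also prove homogenization for every Lipschitz periodic forcing term and every symmetric polygonal Wulff shape.
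\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with the limit, as $\eps\to0$, of planar sets whose boundary moves with outer normal velocity
\begin{equation}\label{e:law}
V=-\sigma(\nu)\Bigl(\kappa+g\Bigl(\frac{x}{\eps}\Bigr)\Bigr).
\end{equation}
Here $\sigma$ is a piecewise linear norm, $\nu$ is the outer normal, $\kappa$ is the crystalline curvature, and $g$ is a bounded $\Z^2$--periodic function with mean $\bar g$.

The motion \eqref{e:law} is a gradient flow of
\[
\int_{\partial E}\sigma(\nu)\,d\haus+\int_E g\Bigl(\frac{x}{\eps}\Bigr)\,dx .
\]
For fixed $\eps$ and Lipschitz $g$ it is well posed in a level set sense \cite{CMNP,GP3}. In the limit energy $g$ is replaced by $\bar g$, but the limit motion retains more information on the medium. For the isotropic curvature there are many results on related problems, often in a different scaling (see \cite{LS,DKY,CNV,CM} and, for random media, \cite{FI}). In the crystalline case the analysis has rested on systems of ODEs for polygons, as in the lattice models of \cite{BGN,BSc}. Braides, Malusa and Novaga \cite{BMN} treated a two--phase layered medium, for rectangles, polyrectangles and some more general sets. Malusa and Novaga \cite{MN} considered $\sigma(\nu)=|\nu_1|+|\nu_2|$ and a chessboard with values $\alpha<0<\beta$. They obtained the limit motion of coordinate squares and rectangles, and discovered that motionless diagonal edges may appear. We are not aware of a homogenization theorem for \eqref{e:law} which covers arbitrary initial sets.

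\smallskip

We prove two such theorems. In the chessboard, the limit motion of \emph{every} bounded set is the level set flow of
\begin{equation}\label{e:chess}
V=-\bigl|\,|\nu_1|-|\nu_2|\,\bigr|\,(\kappa+\bar g).
\end{equation}
Thus the microstructure replaces the mobility $|\nu_1|+|\nu_2|$ by one which vanishes exactly on the diagonals. The evolutions found in \cite{MN} involve only the coordinate and diagonal directions of this law. We show that the error, measured by the level set function, is at most $C\eps$ for all times (Theorem \ref{t:chess}), and that this order cannot be improved (Remark \ref{r:opt}).

For any polygonal norm and any Lipschitz periodic $g$, with no condition on its sign or size, the limit is the level set flow of a continuous law $V=H(\nu,\kappa)$ (Theorem \ref{t:lip}). On the facet directions $H$ is a harmonic mean, as for the edges parallel to the layers in \cite{BMN}. On the other directions it is the speed of plane--like solutions of a one--dimensional problem with a gradient constraint, of the type used for sandpiles \cite{Pr,AEW}.

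We define \eqref{e:law} by the scheme of Almgren, Taylor and Wang \cite{ATW}, which makes sense for every bounded set and every bounded $g$. Our results apply to all its limits. The polygonal flows of \cite{MN} are constructed differently, and we do not prove that the two notions agree for fixed $\eps$. The limit laws are understood in the viscosity sense of \cite{GG,GP1,GP2}, and we rely on the existence and comparison theorems of Giga and Po\v{z}\'ar \cite{GP2}.

The proofs use local barriers, so the microscopic breaking of the edges never has to be followed. The barriers are calibrated in the spirit of \cite{BNP,BMN}. We also borrow the ordering argument for plane--like solutions (see \cite{CL,DKY}), the iteration of a consistency estimate as in \cite{BS}, and the pinned staircases of \cite{MN}. The optimal rate comes from the following observation: after a dilation by octagons of size $C\eps$ adapted to the chessboard, the microscopic flow is an exact subsolution of \eqref{e:chess}. General discontinuous media, higher dimensions and the isotropic problem are not treated here.

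\smallskip

Section \ref{s:sett} contains the notions of solution and a geometric criterion for subsolutions. Section \ref{s:cal} gives the calibrability conditions for barriers. Lipschitz media are studied in Section \ref{s:lip}, and the chessboard in Section \ref{s:chess}. The last two sections are independent of each other.

\section{Setting of the problem}\label{s:sett}

\subsection*{Notation}
The Wulff shape $\W$ is a convex polygon, symmetric with respect to the origin. Let $\varphi$ be the norm with unit ball $\W$, and let $\sigma(\nu)=\max_{z\in\W}z\cdot\nu$. We write $\N$ for the set of outer unit normals to the sides of $\W$, and $\Delta_n$ for the length of the side with normal $n$. We set
\[
P(E)=\int_{\partial^*E}\sigma(\nu^E)\,d\haus,\qquad
d_E(x)=\inf_{x'\in E}\varphi(x-x')-\inf_{x'\notin E}\varphi(x-x'),
\]
and $g_\eps=g(\cdot/\eps)$. The constant $M\ge1$ bounds $|g|$. The time sections of $A\subset\R^2\times[0,\infty)$ are denoted by $A(t)$. For a sequence of sets, $\limsup A^m$ is the closed set of all cluster points of sequences $\xi_m\in A^m$. Thus a compact set which misses $\limsup A^m$ has a neighborhood which misses $A^m$ for large $m$. We use this fact repeatedly.

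\subsection*{Forced crystalline flows}
\begin{Definition}[Discrete flow]
Let $h>0$ and let $E_0$ be bounded. A \emph{discrete flow} is a sequence $(E_k)$ such that $E_{k+1}$ minimizes
\[
F\mapsto P(F)+\int_F\Bigl(g_\eps+\frac{d_{E_k}}{h}\Bigr)dx
\]
among bounded sets. Minimizers are identified with their points of density one, and $E_{k+1}=\emptyset$ if $E_k=\emptyset$. The associated space--time set is given by $E(t)=E_{\lfloor t/h\rfloor}$.
\end{Definition}

Minimizers exist by the direct method, and any choice among them is allowed. For a sequence $E^m$ of discrete flows, with parameters $\eps_m$ and $h_m\to0$, we put
\[
\overline E=\limsup E^m,\qquad \underline E=\bigl(\limsup\,(E^m)^c\bigr)^c .
\]
A \emph{flat flow} is an $L^1$ limit of discrete flows as $h\to0$ with $\eps$ fixed. Up to null sets it lies between the corresponding $\underline E$ and $\overline E$. For Lipschitz $g$ this scheme produces the level set flow of \eqref{e:law}, see \cite{CMNP}.

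The barrier arguments use only two properties of $E_{k+1}$. It is minimal under compactly supported perturbations, and an open set which meets it does so in positive measure. The complements have the same properties, with $-g$ in place of $g$. Hence each local statement on discrete flows also applies to their complements.

\subsection*{Effective laws}
A \emph{law} is a continuous function $H\colon S^1\times\R\to\R$, nonincreasing in the second variable. The superlevel sets of $u$ move by $V=H(\nu,\kappa)$ when
\begin{equation}\label{e:ls}
u_t=|\nabla u|\,H\Bigl(-\frac{\nabla u}{|\nabla u|},-\dive\nabla\sigma(\nabla u)\Bigr).
\end{equation}
In this case $-u$ solves \eqref{e:ls} for the \emph{dual law} $H^*(\nu,\kappa)=-H(-\nu,-\kappa)$.

We use the following results of \cite[Section 1]{GP2}. If $u_0$ is continuous and constant outside a compact set, then \eqref{e:ls} has a unique continuous viscosity solution $u$ with datum $u_0$ which, on bounded time intervals, is constant outside a compact set. If $v$ is an upper semicontinuous subsolution with the latter property and $v(\cdot,0)\le u_0$, then $v\le u$.

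In the plane, the test functions of \cite{GP2} (see also \cite[Section 2]{GP3}) take the following form. Suppose that $v(x,t)-\phi_0(x)-\phi_1(t)$ has a maximum at $(x_0,t_0)$, with $t_0>0$ and $\phi_1\in C^1$.
\begin{itemize}
\item[(a)] If $\phi_0$ is constant near $x_0$, one requires $\phi_1'(t_0)\le0$.
\item[(b)] If $\phi_0\in C^1$ and $\nabla\phi_0(x_0)=-q\nu$, with $q>0$ and $\nu\in S^1\setminus\N$, one requires $\phi_1'(t_0)\le qH(\nu,0)$.
\item[(c)] Let $(y,s)$ be orthonormal coordinates centered at $x_0$, with the $s$--axis directed as $n\in\N$. Let $\phi_0=\psi(y)+\vartheta(s)$, with $\vartheta\in C^1$ and $\vartheta'(0)=-q<0$. Suppose that $\psi=0$ on $[y_-,y_+]$, where $y_-<0<y_+$, and that $\psi$ has a strict sign just beyond each endpoint. If $j$ of these two signs are negative, one requires $\phi_1'(t_0)\le qH\bigl(n,(j-1)\Delta_n/(y_+-y_-)\bigr)$.
\end{itemize}
Indeed, a Cahn--Hoffman field in one variable with $L^2$ derivative is continuous. Hence an admissible $\psi$ is monotone near $y_\pm$, and the field of minimal divergence is affine on $[y_-,y_+]$. In \cite{GP2} the inequalities are imposed only on tests in general position. We shall verify them without this restriction.

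\begin{Definition}[Subflow]\label{d:sub}
A closed set $A\subset\R^2\times[0,\infty)$ is a \emph{subflow} for $H$ if the following hold at each $(x_0,t_0)\in A$ with $t_0>0$.
\begin{itemize}
\item[(T0)] Every neighborhood of $(x_0,t_0)$ meets $A\cap\{t<t_0\}$.
\item[(T1)] Let $\nu\in S^1\setminus\N$. If $(x-x_0)\cdot\nu\le a(t-t_0)+o(|x-x_0|)$ for the points $(x,t)\in A$ near $(x_0,t_0)$ with $t\le t_0$, then $a\le H(\nu,0)$.
\item[(T2)] Let $L$ be a segment of length $\ell$, orthogonal to $n\in\N$, with $x_0$ in its relative interior. Let $j$ be the number of its endpoints which are not in $A(t_0)$. If $(x-x_0)\cdot n\le a(t-t_0)$ for the points $(x,t)\in A$ near $L\times\{t_0\}$ with $t\le t_0$, then $a\le H\bigl(n,(j-1)\Delta_n/\ell\bigr)$.
\end{itemize}
\end{Definition}

Only the values $H(\nu,0)$ for $\nu\notin\N$ and $H(n,\kappa)$ for $n\in\N$ enter these conditions.

\begin{prop}\label{p:comp}
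Let $A$ be a subflow for a law $H$, such that either $A$ or its complement is bounded on bounded time intervals. If $A(0)\subset\{u_0\ge c\}$, then $A\subset\{u\ge c\}$.
\end{prop}

\begin{proof}
Let $v=c$ on $A$ and $v=c'$ elsewhere, with $c'<\min\{c,\inf u_0\}$. It suffices to show that $v$ is a subsolution. Outside $A$ it is locally constant, so only test (a) can occur, with $\phi_1'(t_0)=0$.

At a point of $A$ the test says that $\phi_0+\phi_1$ is minimal on $A$ at $(x_0,t_0)$. Then (a) follows from (T0), and (b) follows from (T1) with any $a<\phi_1'(t_0)/q$. In case (c), move each endpoint of $[y_-,y_+]$ slightly outward if the adjacent sign of $\psi$ is negative, and slightly inward otherwise. Near the resulting segment $\psi\le0$, so (T2) applies with any $a<\phi_1'(t_0)/q$. The endpoints moved outward are not in $A(t_0)$. The continuity and monotonicity of $H$ give the required inequality.
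\end{proof}

\section{Calibrability conditions}\label{s:cal}

Let $\Omega$ be a bounded open set, and let $B_k$, $k_0\le k\le k_1$, be closed sets with Lipschitz boundary. We put
\[
f_k=g_\eps+\frac1h\min\{d_{B_k},\sqrt h\}.
\]

\begin{Definition}[Barrier]
The family $(B_k)$ is a \emph{barrier} in $\Omega$ if, for $k_0\le k<k_1$, we have $d_{B_k}\ge-\sqrt h$ in $\Omega\setminus B_{k+1}$, and
\begin{equation}\label{e:bar}
\int_Df_k\,dx+\int_{\partial^*D\setminus\partial B_{k+1}}\sigma(\nu^D)\,d\haus-\int_{\partial^*D\cap\partial B_{k+1}}\sigma(\nu^D)\,d\haus>0
\end{equation}
for every $D\Subset\Omega$ of finite perimeter and positive measure, disjoint from $B_{k+1}$.
\end{Definition}

In all our examples $d_{B_k}\ge-Ch$ outside $B_{k+1}$, so that only \eqref{e:bar} needs checking.

\begin{prop}\label{p:bar}
Let $(B_k)$ be a barrier in $\Omega$. Suppose that the inclusion $E_k\cap\Omega\subset B_k$ holds for $k=k_0$, and that for all $k$ it holds within $\varphi$--distance $2\sqrt h$ of $\partial\Omega$. Then it holds for all $k_0\le k\le k_1$.
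\end{prop}

\begin{proof}
Assume it for $k$, and let $D=(E_{k+1}\cap\Omega)\setminus B_{k+1}$. The $\varphi$--ball of radius $2\sqrt h$ around a point of $D$ lies in $\Omega$. Therefore $d_{E_k}\ge\min\{d_{B_k},\sqrt h\}$ on $D$. The common boundary of $D$ and $E_{k+1}\setminus D$ lies in $\partial B_{k+1}$. Comparing $E_{k+1}$ with $E_{k+1}\setminus D$, we find that the left side of \eqref{e:bar} is nonpositive. So $D$ is negligible, hence empty.
\end{proof}

\begin{prop}\label{p:cal}
Each of the following conditions implies \eqref{e:bar}.
\begin{itemize}
\item[(i)] There is a Lipschitz field $Z$ on the closure of $\Omega\setminus B_{k+1}$, with values in $\W$, such that $f_k+\dive Z>0$ a.e., and $Z\cdot\nu=\sigma(\nu)$ for the outer normal $\nu$ of $B_{k+1}$ in $\Omega$.
\item[(ii)] Let $e$ be the midpoint of the side of $\W$ with normal $n$, and let $b\perp n$ be a unit vector. The outer normal of $B_{k+1}$ satisfies $\sigma(\nu)=\nu\cdot e+\frac12\Delta_n|\nu\cdot b|$. Almost every line parallel to $b$ meets $\Omega\setminus B_{k+1}$ in an interval, called a \emph{row}, and every nondegenerate subinterval $J$ of the row satisfies
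\begin{equation}\label{e:row}
\int_Jf_k\,d\haus>(i-1)\Delta_n ,
\end{equation}
where $i\in\{0,1,2\}$ is the number of endpoints of $J$ on $\partial B_{k+1}$.
\end{itemize}
\end{prop}

\begin{proof}
On $\partial^*D\cap\partial B_{k+1}$ the two outer normals are opposite. In case (i), the boundary terms of \eqref{e:bar} are therefore at least $\int_{\partial^*D}Z\cdot\nu^D=\int_D\dive Z$.

In case (ii), we have $\sigma(\nu)\ge\nu\cdot e+\frac12\Delta_n|\nu\cdot b|$ for every $\nu$, because $e\pm\frac12\Delta_nb\in\W$. Since $\int_{\partial^*D}\nu^D\cdot e=0$, the boundary terms are at least
\[
\frac{\Delta_n}2\int_{\partial^*D\setminus\partial B_{k+1}}|\nu^D\cdot b|\,d\haus-\frac{\Delta_n}2\int_{\partial^*D\cap\partial B_{k+1}}|\nu^D\cdot b|\,d\haus .
\]
Slice $D$ by lines parallel to $b$. Almost every slice is a finite union of intervals $J$, and each of them contributes $\int_Jf_k-(i-1)\Delta_n>0$.
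\end{proof}

\begin{rk}[Wulff barriers]\label{r:wulff}
Let $r_k=r-(M+5/r)(k-k_0)h$. As long as $r_k\ge r/2$, the sets $\{\varphi(x-x_0)\ge r_k\}$ form a barrier, provided $h$ is small in terms of $r$ and $M$. This follows from (i) with $Z=-(x-x_0)/r_{k+1}$. So a Wulff shape which is free of $E_{k_0}$ shrinks at a speed bounded independently of $\eps$. Consequently, whenever $h_m\to0$, the set $\overline E$ satisfies (T0), we have $\overline E(0)\subset\limsup E^m_0$, and $E^m(t)$ stays within distance $C(1+t)$ of $E_0^m$.
\end{rk}

\section{Effective motion in a Lipschitz medium}\label{s:lip}

In this section $g$ is Lipschitz and $\tau=h/\eps$. We enlarge $M$ so that it also bounds the Lipschitz constants of $g$ in the finitely many coordinate systems used below.

\subsection*{The cell problems}
Let $n\in\N$. With $e,b$ as in Proposition \ref{p:cal}(ii), write $x=yb+se$, so that $s=x\cdot n/\sigma(n)$. The limit
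\[
G(s)=\lim_{R\to\infty}\frac1R\int_y^{y+R}g(y',s)\,dy'
\]
is uniform in $(y,s)$. The function $G$ is Lipschitz and periodic if $b$ is a rational direction, and $G\equiv\bar g$ otherwise. Denoting the mean by $\langle\cdot\rangle$, we define
\begin{equation}\label{e:Hn}
H(n,\kappa)=\sigma(n)c_n(\kappa),\qquad
c_n(\kappa)=\begin{cases}0&\text{if $\kappa+G$ vanishes somewhere},\\[2pt]
-\bigl\langle(\kappa+G)^{-1}\bigr\rangle^{-1}&\text{otherwise}.\end{cases}
\end{equation}
Since $G$ is Lipschitz, $c_n$ is continuous, and it is nonincreasing. Every solution of $\Sigma'=-\kappa-G(\Sigma)$ satisfies $|\Sigma(t)-\Sigma(0)-c_n(\kappa)t|\le C$.

Now let $z$ be a vertex of $\W$, and write $x=yb+sz$ with $b$ independent of $z$. In these coordinates $g$ is periodic under a lattice $\Gamma$. The two sides at $z$ have equations $s-p_\pm y=1$, with $p_-<p_+$, and we put $I=[p_-,p_+]$. For each $\nu\in S^1\setminus\N$ there are a unique vertex $z$ and a unique $p\in\inte I$ such that $x\cdot\nu=\sigma(\nu)(s-py)$. The cell problem is
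\begin{equation}\label{e:cell}
w_t=\zeta_y-g(y,w),\qquad w_y\in I,\qquad \zeta\,w_y=\max_{q\in I}\zeta q\qquad\text{in }\R\times(0,\infty).
\end{equation}
Here $w$ is Lipschitz, and $\zeta$ is bounded on bounded time intervals.

We also need a discrete version on a bounded interval $J$. Let $\Pi$ be the $L^2(J)$ projection onto $\{w:w'\in I\}$. This convex set is a lattice and is invariant under addition of constants. Hence $\Pi$ preserves the order, commutes with constants, and is nonexpansive in $L^\infty$. For $\tau M<1$ the equation $w_{k+1}=\Pi(w_k-\tau g(\cdot,w_{k+1}))$ thus has a unique solution, and $|w_{k+1}-w_k|\le\tau M$ when $w_k'\in I$. The optimality condition for $\Pi$ reads
\begin{equation}\label{e:dcell}
\frac{w_{k+1}-w_k}\tau=\zeta_{k+1}'-g(y,w_{k+1}),\qquad \zeta_{k+1}w_{k+1}'=\max_{q\in I}\zeta_{k+1}q,\qquad\zeta_{k+1}|_{\partial J}=0 .
\end{equation}
Suppose that $w_0'$ takes values in a compact set $I'\subset\inte I$. On a component of $\{\zeta_k\ne0\}$ we have $w_k'\equiv p_+$ or $w_k'\equiv p_-$. Since $|w_k-w_0|\le Mk\tau$, its length is at most $2Mk\tau/\dist(I',\partial I)$. As $|\zeta_k'|\le2M$, we obtain
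\begin{equation}\label{e:zeta}
|\zeta_k|\le C(I')\,k\tau .
\end{equation}

\begin{prop}\label{p:cell}
Let $p\in\inte I$.
\begin{itemize}
\item[(i)] For each $s_0\in\R$, problem \eqref{e:cell} has a unique solution $w$ with datum $py+s_0$. There is a number $c(p)\in[-M,M]$, continuous in $p$, such that
\[
|w(y,t)-py-s_0-c(p)t|\le C_0,
\]
where $C_0$ depends only on $\Gamma$ and $I$.
\item[(ii)] Given $T>0$, there are $\gamma\in(0,1)$ with $p\pm\gamma\in\inte I$, and $\tau_0,R>0$, with the following property. For $\tau\le\tau_0$, any $J$, and any datum $w_0=py+\gamma|y-y_0|+s_0$, the solution of \eqref{e:dcell} satisfies
\[
w_k(y)\le w_0(y)+c(p)k\tau+C_0+1\qquad\text{if }k\tau\le T+1,\ \dist(y,\partial J)\ge R .
\]
\end{itemize}
\end{prop}

\begin{proof}
\emph{Comparison.} Let $w^1,w^2$ be solutions with $w^1\le w^2$ at $t=0$. Put $v=(w^1-w^2)_+$ and $\rho=e^{-\mu|y|}$. Since $(\zeta^1-\zeta^2)(w^1_y-w^2_y)\ge0$, on a bounded time interval we have
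\[
\frac12\frac d{dt}\int\rho v^2\le M\int\rho v^2+C\mu\int\rho v\le(M+1)\int\rho v^2+C^2\mu .
\]
Gronwall's lemma and $\mu\to0$ give $v=0$.

\emph{Compactness.} Consider discrete solutions with $\tau\to0$, on intervals which exhaust $\R$, whose data have slopes in a fixed $I'$ and converge locally uniformly to $py+s_0$. By \eqref{e:zeta}, along a subsequence $w$ converges locally uniformly, while $\zeta$ and $\zeta_y$ converge locally weakly$^*$. The inequalities $\zeta(w_y-q)\ge0$, $q\in I$, pass to the limit after an integration by parts in $y$. So the limit solves \eqref{e:cell}. This gives existence and, by uniqueness, the convergence of the whole sequence. The same argument shows that the solution depends continuously on $p$.

\emph{The speed.} If $(m_1,m_2)\in\Gamma$, then $w(y+m_1,t)-m_2$ is the solution with datum $py+s_0+pm_1-m_2$, so it is ordered with respect to $w$. For any $y',s'$ there is $(m_1,m_2)\in\Gamma$ with $|m_1-y'|\le C$ and $s'\le m_2-pm_1\le s'+C$. It follows that $w(y,t)-py$ has oscillation at most $C$ in $y$. It also follows that
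\[
|w(y,t)-py-s_0-\chi(t)|\le C,
\]
where $\chi(t)$ is the value at $(0,t)$ of the solution with $s_0=0$. Comparing this solution, from time $t'$ on, with those starting from $py+\chi(t')\pm C$, we get $|\chi(t+t')-\chi(t)-\chi(t')|\le C$. Hence $c(p)=\lim\chi(t)/t$ exists and $|\chi(t)-c(p)t|\le C$. In particular $c$ is a uniform limit of continuous functions of $p$. This proves (i).

If (ii) failed, there would be counterexamples with $\gamma,\tau\to0$ and $R\to\infty$. Translate them by elements of $\Gamma$ so that the offending point $y$ and the value $w_0(y)$ stay bounded. A subsequence converges to a solution with a datum $py+s_0$, contradicting (i).
\end{proof}

We complete \eqref{e:Hn} by
\begin{equation}\label{e:Hnu}
H(\nu,0)=\sigma(\nu)\,c(p),\qquad \nu\in S^1\setminus\N .
\end{equation}
Changing $(g,z,w,\zeta)$ into $(-g,-z,-w,-\zeta)$, we see that the function associated with $-g$ is $H^*$. For \eqref{e:Hn} this is immediate.

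\subsection*{Passage to the limit}

\begin{prop}\label{p:lipsub}
If $\eps_m\to0$ and $h_m/\eps_m\to0$, then $\overline E$ satisfies {\rm(T0)--(T2)} with the values \eqref{e:Hn}, \eqref{e:Hnu}.
\end{prop}

\begin{proof}
Put $A=\overline E$. Remark \ref{r:wulff} gives (T0). For the other conditions we move $x_0$ to the origin. This replaces $g$ by translates depending on $m$, and all the constants below are the same for all translates. We drop the index $m$ from $\eps,h,\tau$. The barriers start at $k_0=\lfloor(t_0-\theta)/h\rfloor$, with $\theta>0$ small.

\medskip
\noindent\emph{Proof of} (T1). Suppose that $a/\sigma(\nu)>c+3\eta$, where $c=c(p)$ and $\eta>0$. Take $T=(C_0+1)/\eta$, and take $\gamma,R$ from Proposition \ref{p:cell}(ii). For small $r$, let $\Omega=\{|y|<r,\ |s-py|<r\}$. For $t\le t_0$ close to $t_0$, the hypothesis gives
\[
s-py\le(c+3\eta)(t-t_0)+\tfrac12\gamma|y|\qquad\text{on }A(t)\cap\overline\Omega .
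\]
Let $\Psi(y,t)=py+\gamma|y|+(c+\eta)(t-t_0)-\eta\theta$. If $\theta$ is small, then $s<\Psi$ on $A(t_0-\theta)\cap\overline\Omega$. Since $A$ is closed, also $s<\Psi$ on $A(t)\cap\partial\Omega$ for $|t-t_0|\le\theta$. For large $m$ these inequalities hold for $E^m$ with a fixed margin, the second one in a fixed neighborhood of $\partial\Omega$.

Divide time into blocks of $N=\lceil T/\tau\rceil$ steps. Suppose that $E^m\cap\Omega\subset\{s\le\Psi\}$ at the initial time $t'$ of a block. Solve \eqref{e:dcell} on $(-r/\eps,r/\eps)$ with datum $\Psi(\eps y,t')/\eps$, and extend the solution with slope $p$. Numbering the steps from the start of the block, let $B_k=\{s\le\eps w_k(y/\eps)\}$. The function $s-\eps w_k(y/\eps)$ is $1$--Lipschitz for $\varphi$ and grows at unit rate along $z$, so it equals $d_{B_k}$.

In the coordinates $(y,s)$ define
\[
Z=\Bigl(-\eps\zeta_{k+1}(y/\eps),\ 1-\eps\max_{q\in I}q\,\zeta_{k+1}(y/\eps)\Bigr).
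\]
By \eqref{e:zeta}, $Z\in\partial\W$ for large $m$. By \eqref{e:dcell}, $Z\cdot\nu=\sigma(\nu)$ on $\partial B_{k+1}$. In units of $\eps$, for $s>w_{k+1}(y)$ we have
\[
g(y,s)+\frac{s-w_k}\tau-\zeta_{k+1}'=g(y,s)-g(y,w_{k+1})+\frac{s-w_{k+1}}\tau>0 .
\]
Where the truncation in $f_k$ is active, $f_k+\dive Z\ge h^{-1/2}-3M>0$. Thus $(B_k)$ is a barrier.

During the block its graph stays within $C\eps$ of $\Psi$, so Proposition \ref{p:bar} applies. At the end of the block, Proposition \ref{p:cell}(ii) shows that the graph lies below $\Psi$ for $|y|\le r-\eps R$. For the other values of $y$ we already know that $E^m$ lies below $\Psi$. By induction on the blocks, $E^m(t)\cap\Omega\subset\{s\le\Psi+C\eps\}$ for $t$ near $t_0$. Since $\Psi(0,t_0)<0$, this contradicts $(x_0,t_0)\in A$.

\medskip
\noindent\emph{Proof of} (T2). Write $x=yb+se$, $L=[y_-,y_+]\times\{0\}$, $\Delta=\Delta_n$, and let $\kappa$ be the curvature appearing in (T2). Call an endpoint a \emph{wall} if it belongs to $A(t_0)$, and \emph{open} otherwise. If there is a wall, then $\kappa\le0$.

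Suppose that $a'=a/\sigma(n)>c_n(\kappa)$, and fix $\eta>0$ such that $c'=c_n(\kappa-4\eta)<a'$. We then choose, in this order, small constants $\gamma$, $\rho$, $\theta$, and finally $m$ large. Let $\delta$ be the largest multiple of $\tau$ not exceeding $\gamma/(8M)$.

\smallskip
\emph{Step 1: the barrier.} In Steps 1 and 2 lengths and times are measured in units of $\eps$, and time starts at step $k_0$. Let
\[
\Sigma'=-\kappa+4\eta-G(\Sigma),\qquad \eps\Sigma(0)=-\tfrac12(a'+c')\theta,
\]
and for $l=0,1,\dots$ put
\[
q_l(y)=-\kappa+\eta+g(y,\Sigma(l\delta))-G(\Sigma(l\delta)).
\]
The averages defining $G$ converge uniformly, so there is $C_1=C_1(\eta)$ such that
\begin{equation}\label{e:avg}
\int_Jq_l\ge(-\kappa+\eta/2)|J|-C_1\qquad\text{for every interval }J .
\end{equation}
If the right endpoint is a wall, let $b^+_{-1}=(y_+-\rho)/\eps$, and let $b_l^+$ maximize $y\mapsto\int_0^yq_l$ on $(-\infty,b^+_{l-1}-1]$. By \eqref{e:avg} such a point exists, and
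\begin{equation}\label{e:rec}
1\le b_{l-1}^+-b_l^+\le 1+\frac{2C_1}\eta,\qquad \int_y^{b_l^+}q_l\ge0\ \text{ for }y\le b_l^+,\qquad q_l(b_l^+)\ge0 .
\end{equation}
If it is open, let $b_l^+=+\infty$. Define $b_l^-$ symmetrically. The points $b_l^\pm$ move with average speed bounded independently of $\eps$. So, for small $\theta$, at a wall the point $\eps b_l^\pm$ stays within $2\rho$ of $y_\pm$ during the macroscopic time $2\theta$.

Let $\omega_l(y)=\gamma\dist(y,[b_l^-,b_l^+])$, and set
\[
w(y,(l+\mu)\delta)=\Sigma((l+\mu)\delta)+(1-\mu)\omega_{l-1}(y)+\mu\,\omega_l(y),\qquad 0\le\mu\le1 .
\]
Let $w_k=w(\cdot,(k-k_0)\tau)$ and $B_k=\{s\le w_k(y)\}$.

\smallskip
\emph{Step 2: calibrability.} We have $|w_k'|\le\gamma$. For small $\gamma$ the normals of $B_k$ are thus as in Proposition \ref{p:cal}(ii), and
\[
d_{B_k}\ge\phi(s-w_k(y)),\qquad \phi(r)=\min\Bigl\{r,\frac r{1+\gamma\Delta/2}\Bigr\},
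\]
where $\phi'\ge1/2$. If $\tau M\le1/2$, then $g(y,s)+\phi(s-w_k)/\tau$ is nondecreasing in $s$. Outside $B_{k+1}$ it is therefore at least
\[
g(y,w_{k+1})+\phi\Bigl(\frac{w_{k+1}-w_k}\tau\Bigr).
\]
Suppose that the step lies in $[l\delta,(l+1)\delta]$, and let $\pi=\min\{1,\dist(y,[b_l^-,b_l^+])\}$. Then
\[
\omega_l-\omega_{l-1}\ge\gamma\pi,\qquad |g(y,w_{k+1})-g(y,\Sigma(l\delta))|\le C\delta+2M\pi .
\]
So the lower bound is at least $q_l+3\eta-C(\gamma+\delta)+(\gamma/(2\delta)-2M)\pi$. For small $\gamma$ we conclude that
\[
f_k\ge f:=q_l+\eta+2M\pi\qquad\text{outside }B_{k+1}.
\]
The truncation in $f_k$ plays no role, because $f$ is bounded independently of $m$. By the last inequality in \eqref{e:rec}, $f\ge\eta$ outside $(b_l^-,b_l^+)$.

Condition \eqref{e:row} follows if $\eps\int_Jf>(i-1)\Delta$ for the subintervals $J$ of a row with $\eps|J|\le\ell$.
\begin{itemize}
\item If $i=0$, then \eqref{e:avg} and $\kappa\ell\le\Delta$ give $\eps\int_Jf\ge\min\{0,\eta\ell-\Delta\}-\eps C_1>-\Delta$.
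\item If $i=1$, say that the right endpoint of $J$ is on $\partial B_{k+1}$. Then it is at least $b_l^+$, and $\int_Jf>0$ by \eqref{e:rec}.
\item If $i=2$, then $\kappa=-\Delta/\ell$ and $\eps|J|\ge\ell-4\rho$. So $\eps\int_Jf\ge(\Delta/\ell+\eta)(\ell-4\rho)-\eps C_1>\Delta$ for small $\rho$.
\end{itemize}

\smallskip
\emph{Step 3: comparison.} Return to the original units, and let $\Omega=(y_-,y_+)\times(-r,r)$ with $r=\gamma\rho/2$. We have $|\eps\Sigma|\le C\theta$. Hence, for small $\theta$, $B_k$ contains the points of $\Omega$ near its bottom side and near its lateral sides at the walls.

The top side misses $A(t_0)$, and so does $\{y_\pm\}\times[0,r]$ at an open endpoint. Since $A$ is closed, a neighborhood of these segments misses $A(t)$ for $|t-t_0|\le\theta$, if $\theta$ is small. Finally, $A(t_0-\theta)\cap\overline\Omega\subset\{s\le-a'\theta\}$, which is strictly below $\eps\Sigma(0)$.

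Proposition \ref{p:bar} gives $E^m_k\cap\Omega\subset B_k$. Near $y=0$, at time $t_0$, the height of the barrier tends to $-\frac12(a'-c')\theta<0$. This contradicts $(x_0,t_0)\in A$.
\end{proof}

\begin{prop}\label{p:cont}
The values \eqref{e:Hn}, \eqref{e:Hnu} extend to a law $H$.
\end{prop}

\begin{proof}
We show that $H(\nu,0)\to H(n,0)$ as $\nu\to n\in\N$. One can then take
\[
H(\nu,\kappa)=H(\nu,0)+\sum_{n\in\N}\chi_n(\nu)\bigl(H(n,\kappa)-H(n,0)\bigr),
\]
with $\chi_n\ge0$ continuous, equal to $1$ at $n$ and to $0$ on $\N\setminus\{n\}$.

Fix $\nu\notin\N$, and consider discrete flows starting from $\{x\cdot\nu\le0,\ |x|\le m\}$, with $\eps_m\to0$ and $h_m/\eps_m\to0$. By Remark \ref{r:wulff}, $x\cdot\nu\le C(1+t)$ on $\overline E$, and $x\cdot\nu\le0$ on $\overline E(0)$. Let $a>H(\nu,0)$ and $T>0$. For small $\gamma>0$ the function $x\cdot\nu-\gamma\sqrt{1+|x|^2}-at$ is nonpositive on $\overline E\cap\{t\le T\}$. Indeed, at a positive maximum (T1) would contradict the continuity of $H(\cdot,0)$ near $\nu$. Hence $\overline E\subset\{x\cdot\nu\le H(\nu,0)t\}$. The same argument for the complements shows that the flows converge to this moving half--plane.

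Now let $\nu_i\to n$ with $H(\nu_i,0)\to a$. A diagonal argument gives discrete flows, as in Proposition \ref{p:lipsub}, which converge to $\{x\cdot n\le at\}$. Applying (T2) to them and to their complements, we get $H(n,\Delta_n/\ell)\le a\le H(n,-\Delta_n/\ell)$ for every $\ell>0$. So $a=H(n,0)$.
\end{proof}

From now on $u_0$ is continuous and equal to a negative constant outside a compact set, and the initial set satisfies
\begin{equation}\label{e:init}
\{u_0>\delta\}\subset E_0\subset\{u_0\ge-\delta\}
\end{equation}
for some $\delta\ge0$. Any nonempty bounded set is of this form, with $\delta=0$ and $u_0=\max\{-d_{E_0},-1\}$.

\begin{teor}[Effective motion in a Lipschitz medium]\label{t:lip}
Let $\W$ be any symmetric convex polygon, and let $g$ be Lipschitz and periodic. Let $u$ solve \eqref{e:ls} with datum $u_0$, for the law given by \eqref{e:Hn}, \eqref{e:Hnu}. For every compact set $Y\subset\{u\ne0\}$ there is $\eps_0>0$ such that, if $\eps,\ h/\eps,\ \delta\le\eps_0$, then every discrete flow with \eqref{e:init} satisfies
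\[
E\cap Y=\{u>0\}\cap Y .
\]
In particular, for $\eps,\delta\le\eps_0$ the same holds, up to null sets, for every flat flow of \eqref{e:law}.
\end{teor}

\begin{proof}
Take any sequence with $\eps_m,\ h_m/\eps_m,\ \delta_m\to0$. By Propositions \ref{p:lipsub} and \ref{p:cont}, $\overline E$ is a subflow for the law $H$. By Remark \ref{r:wulff} it is bounded on bounded time intervals, and $\overline E(0)\subset\{u_0\ge0\}$. Proposition \ref{p:comp} gives $\overline E\subset\{u\ge0\}$. The same argument for the complements, $H^*$ and $-u$ gives $\underline E^{\,c}\subset\{u\le0\}$. The statement follows by contradiction.
\end{proof}

\section{Effective motion in the chessboard}\label{s:chess}

Let $\W=[-1,1]^2$, so that $\Delta_n=2$, and let $\alpha<0<\beta$. As in \cite{MN}, the periodic function $g$ equals $\alpha$ on $(0,\frac12)^2\cup(\frac12,1)^2$ and $\beta$ on the other two quarters of the unit square. From now on $H$ is the law \eqref{e:chess}, with $\bar g=(\alpha+\beta)/2$. We fix $\eps\le1/(\beta-\alpha)$ and put
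\[
\lambda=\frac\eps2,\qquad\varrho=\frac{(\beta-\alpha)\lambda}2\le\frac14 .
\]
After a translation, the \emph{cells} are $Q_{ij}=\lambda(i,j)+(-\lambda/2,\lambda/2)^2$, and $g_\eps=\alpha$ on $Q_{ij}$ exactly when $i+j$ is even. The medium is then invariant under the symmetries of $\W$. Up to a translation, $-g$ is a chessboard of the same kind, and its law is $H^*$.

On a horizontal segment $J$ not lying on a grid line we have
\begin{equation}\label{e:int}
\int_Jg_\eps\ge\bar g|J|-\varrho,\qquad\text{and}\qquad\int_Jg_\eps\ge\bar g|J|\ \text{ if $J$ starts by entering a $\beta$--cell}.
\end{equation}
For $\omega\in\{\pm1\}^2$ let $\Lambda_\omega(Q_{ij})=2\lambda\lceil(\omega_1i+\omega_2j)/2\rceil$, and write $\Lambda_\pm=\Lambda_{(\pm1,1)}$. Then
\begin{equation}\label{e:Lam}
-\lambda\le\Lambda_\omega(Q)-\omega\cdot x\le2\lambda\qquad\text{for }x\in\overline Q .
\end{equation}
An \emph{$\omega$--staircase} is the union of the closed cells on which $\Lambda_\omega$ is below a given value. Its boundary consists of horizontal \emph{steps} and vertical \emph{risers} of length $\lambda$. The outer cell adjacent to each of them is a $\beta$--cell.

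Let $E^m$ be discrete flows for this $\eps$ with $h_m\to0$, or the complements of such flows. Put $A=\limsup E^m$ and, for each cell $Q$,
\[
A_Q=\limsup\bigl(E^m\cap(Q\times[0,\infty))\bigr).
\]
For $t>0$ we have $A(t)=\bigcup_QA_Q(t)$.

\subsection*{The velocity of a microscopic edge}
Let $t_0>0$ and $x_0=(y_0,s_0)\in A_Q(t_0)$. A \emph{left end} is a set of one of the following two kinds.
\begin{itemize}
\item A \emph{wall} is a $(1,1)$--staircase which does not contain $Q$.
\item An \emph{open end} is a half--plane $\{x_1\le b_-\}$, with $b_-<y_0$, such that $\{b_-\}\times[s_0,s_0+2\lambda]$ misses $A(t_0)$.
\end{itemize}
\emph{Right ends} are defined symmetrically. Choose one left end and one right end, and let $U$ be the complement of their union. Let $\ell_0$ be the infimum of the lengths of the horizontal sections of $U$ at heights greater than $s_0-\lambda$.

\begin{prop}\label{p:micro}
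Assume that $\ell_0\ge4\lambda$ and that, for $t<t_0$ close to $t_0$,
\begin{equation}\label{e:hyp}
x_2-s_0\le a(t-t_0)
\end{equation}
whenever $x\in A_{Q'}(t)\cap\overline U$, $x_2\le s_0+3\lambda$, and $Q'$ is not contained in a wall. Then
\[
a+\bar g\le\begin{cases}2/\ell_0&\text{if there are two walls},\\ 0&\text{if there is one wall},\\ -(2-\varrho)/\ell_0&\text{if there is no wall}.\end{cases}
\]
\end{prop}

\begin{proof}
Otherwise choose $a'<a$ which also violates the bound. Fix $K\ge\max\{a',\beta-\alpha\}$ with $(K+\alpha)\lambda\ge3$. For small $\theta$, with $K\theta<\lambda/4$, let
\[
W(t)=s_0+a'(t-t_0)-\tfrac12(a-a')\theta .
\]
We work on $[t_0-\theta,t_0+\theta']$, where $\theta'<\theta$ is so small that $W<s_0$ on $[t_0,t_0+\theta']$. For small $\theta$, $W$ stays below the first horizontal grid line strictly above $s_0$. If $a'>0$, the range of $W$ contains no grid height.

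Each wall has one step on that first grid line. Let $c_-$ (left wall) or $c_+$ (right wall) be the abscissa of its midpoint, and put $b_\pm=c_\pm\pm\lambda$. Let $S$ be the union of the walls, and set
\[
B(t)=S\cup\{x_2\le W(t)\}\cup\{x_1\le c_-+K(t-t_0)\}\cup\{x_1\ge c_+-K(t-t_0)\},
\]
omitting the vertical half--plane at an open end. Let $B_k=B(kh)$, $W_k=W(kh)$ and
\[
\Omega=(b_-,b_+)\times(s_0-\lambda,s_0+2\lambda).
\]
For small $h$, outside $B_{k+1}$ we have
\begin{equation}\label{e:fk}
f_k\ge g_\eps+\min\Bigl\{K,\frac{d_S}h,\frac{x_2-W_k}h\Bigr\},\qquad\frac{x_2-W_k}h\ge a' .
\end{equation}
Indeed, outside $B_k$ the distance is the minimum of the distances from the pieces. From a point of $B_k\setminus B_{k+1}$ one leaves $B_k$ by moving vertically beyond the height $W_k$. We check \eqref{e:row} on horizontal rows.

\smallskip
\emph{High rows: $x_2-W_k\ge Kh$.} Where $d_S\ge Kh$ we have $f_k\ge K+\alpha\ge\beta$. Where $d_S<Kh$ we have $f_k\ge g_\eps$, and $g_\eps=\beta$ except within distance $Kh$ of a convex corner of $S$. So $f_k\ge\beta$ on the row, except on at most two intervals of length at most $Kh$, on which $f_k\ge\alpha$. These intervals are at distance at least $\lambda/4$ from the endpoints of the row on $\partial B_{k+1}$. This gives \eqref{e:row} for $i=0,1$ and small $h$. For $i=2$ the integral is at least $(K+\alpha)(\ell_0-3\lambda)-Ch>2$.

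\smallskip
\emph{Low rows: $x_2-W_k<Kh$.} An endpoint of such a row on $\partial B_{k+1}$ lies on a riser, where the row enters a $\beta$--cell. If $a'\le0$, then $f_k\ge g_\eps+a'$ on the whole row. If $a'>0$, the row is at a distance from the horizontal grid lines which is bounded below independently of $h$. The same inequality then holds except within $a'h$ of the risers, where $f_k\ge\beta$.

Put $\mu=a'+\bar g$. By \eqref{e:int}, $\int_Jf_k\ge\mu|J|-\varrho-Ch$ for every $J$. If $J$ starts at a riser, then $\int_Jf_k\ge\mu|J|-Ch$. In this last estimate the error $Ch$ is absent when $a'\le0$, while for $a'>0$ and $|J|\le\lambda$ we have $\int_Jf_k\ge\beta|J|$.

If there is a wall, then $\mu>0$, and \eqref{e:row} follows for $i=0,1$. If there are two walls, then $\mu\ell_0>2$, which gives the case $i=2$. If there is no wall, then $|J|\le\ell_0$ and $\mu>-(2-\varrho)/\ell_0$, so that $\int_Jf_k>-2$.

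\smallskip
Thus $(B_k)$ is a barrier. Since $W(t_0-\theta)>s_0-a\theta$, \eqref{e:hyp} gives the initial inclusion for large $m$. The bottom side of $\Omega$ and its lateral sides at the walls lie in the interior of $B(t)$. By \eqref{e:hyp} and (T0) for $A$, the set $A(t_0)$ misses $U\cap\{s_0<x_2<s_0+3\lambda\}$. It also misses the segments at the open ends. As $A$ is closed, for small $\theta$ the remaining part of $\partial\Omega$ has a neighborhood which misses $A(t)$ for $|t-t_0|\le\theta$.

Proposition \ref{p:bar} gives $E_k^m\cap\Omega\subset B_k$. But for $t$ near $t_0$ the points of $Q$ near $x_0$ belong to $\Omega\setminus B(t)$. This contradicts $x_0\in A_Q(t_0)$.
\end{proof}

\begin{rk}[Confinement]\label{r:conf}
The estimate for high rows shows that, for small $h$, a fixed staircase is a barrier. So a discrete flow never leaves a staircase containing $E_0$. If $E_0$ is contained in a coordinate square of side $2\rho$, then \eqref{e:Lam} shows that all the sets $E_k$ lie in one coordinate square of side $D=4\rho+3\eps$.
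\end{rk}

\subsection*{Dilation by octagons}
Let $R\ge50\lambda$. For $x\in\overline Q$ we consider the convex octagon
\[
O_Q(x)=\bigl\{\hat x:\ |\hat x-x|_\infty\le R,\quad\omega\cdot\hat x\le\Lambda_\omega(Q)+\tfrac32R\ \text{ for all }\omega\in\{\pm1\}^2\bigr\}.
\]
Its coordinate sides follow $x$, while its diagonal sides depend only on the cell. The set
\[
\hat A=\bigcup_Q\bigl\{(\hat x,t):\ \hat x\in O_Q(x)\text{ for some }x\in A_Q(t)\bigr\}
\]
is closed. We have $\hat A(t)\subset A(t)+R\W$ for all $t$, and $A(t)\subset\hat A(t)$ for $t>0$.

\begin{prop}\label{p:hat}
Suppose that all the sets $A(t)$, or all their complements, lie in a coordinate square of side $D$, and that $R\ge4\varrho D$. Then $\hat A$ is a subflow for \eqref{e:chess}.
\end{prop}

\begin{proof}
Let $t_0>0$ and $\hat x_0\in O_0:=O_Q(x_0)$, with $x_0=(y_0,s_0)\in A_Q(t_0)$. Note that $O_0\subset\hat A(t_0)$.

\smallskip
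\emph{Preliminaries for} (T0) \emph{and} (T1). By symmetry we may assume that $\xi=\hat x_0-x_0$ satisfies $0\le\xi_1\le\xi_2$. Then $\xi_1\le\frac34R+\lambda$. Let $x\in\overline{Q'}$ with $|x-x_0|_\infty\le10\lambda$, and let $|\hat x-\hat x_0|_\infty\le\lambda$. Then $|\hat x_1-x_1|\le R$, $\hat x_2-x_2\ge-R$, and $\omega\cdot(\hat x-x)\le R+22\lambda\le\frac32R-\lambda$ for $\omega\ne(1,1)$. By \eqref{e:Lam},
\begin{equation}\label{e:two}
\hat x\in O_{Q'}(x)\iff \hat x_2\le x_2+R\ \text{ and }\ \hat x_1+\hat x_2\le\Lambda_+(Q')+\tfrac32R .
\end{equation}
Given a small $r>0$, call $(Q',x,t)$ \emph{relevant} if $t<t_0$ is close to $t_0$ and
\[
x\in A_{Q'}(t),\qquad|x-x_0|_\infty\le10\lambda,\qquad x_2\ge s_0-r,\qquad\Lambda_+(Q')\ge\Lambda_+(Q).
\]
We claim the following.
\begin{itemize}
\item[$(*)$] If, for some $r>0$, every relevant triple satisfies $\Lambda_+(Q')=\Lambda_+(Q)$ and $x_2-s_0\le a'(t-t_0)$, then $a'\le-\bar g$.
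\end{itemize}
To see this, apply Proposition \ref{p:micro} with the left wall $\{\Lambda_+<\Lambda_+(Q)\}$ and the right end $\{x_1\ge y_0+8\lambda\}$. By \eqref{e:Lam}, the sections of $U$ above $s_0-\lambda$ contain $(y_0+4\lambda,y_0+8\lambda)$, and the points to be tested in \eqref{e:hyp} have $x_1\ge y_0-6\lambda$. Near $\{y_0+8\lambda\}\times[s_0,s_0+2\lambda]$ all cells have $\Lambda_+>\Lambda_+(Q)$. By (T0) for $A$, this segment misses $A(t_0)$, so the right end is an open end. This proves $(*)$.

\smallskip
\emph{Proof of} (T0). If (T0) fails at $(\hat x_0,t_0)$, it fails at nearby points of $O_0$. So we may assume from the outset that $\hat x_0\in\inte O_0$, whence $\xi_2<R$. For $r<R-\xi_2$, \eqref{e:two} gives $\hat x_0\in O_{Q'}(x)$ for every relevant triple. Hence there are no relevant triples, and $(*)$ applies with every $a'$. This is absurd.

\smallskip
\emph{Proof of} (T1). The vector $\nu$ is not a coordinate vector, and it is an outer normal to $O_0$ at $\hat x_0$. With our normalization this forces $0<\nu_1\le\nu_2$. Consider a relevant triple.

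If $\Lambda_+(Q')>\Lambda_+(Q)$, then \eqref{e:two} gives $\hat x_0+(r',-r)\in\hat A(t)$ for $0<r'\le\lambda$. This violates the hypothesis of (T1) when $r'$ is small and $r$ is much smaller. So $\Lambda_+(Q')=\Lambda_+(Q)$.

Next, \eqref{e:two} gives $\hat x_0+\mu(-1,1)\in\hat A(t)$ whenever $|\mu|\le r$ and $\mu\le x_2-s_0$. Therefore
\begin{equation}\label{e:mu}
\mu(\nu_2-\nu_1)\le a(t-t_0)+o(|\mu|).
\end{equation}
If $\nu_1<\nu_2$, take $\mu=\min\{x_2-s_0,r\}$. For any $a'<a/(\nu_2-\nu_1)$ and small $r$ we get $\mu\le a'(t-t_0)$. For $t$ close to $t_0$ this forces $\mu=x_2-s_0$. By $(*)$, $a\le-\bar g(\nu_2-\nu_1)=H(\nu,0)$.

If $\nu_1=\nu_2$ and $a>0$, take $\mu=\min\{x_2-s_0,0\}$. For any $a'>0$ and small $r$, \eqref{e:mu} gives $|\mu|\ge a'(t_0-t)$, that is, $x_2-s_0\le a'(t-t_0)$. For large $a'$ this contradicts $(*)$. So $a\le0=H(\nu,0)$.

\smallskip
\emph{Proof of} (T2). By symmetry let $n=(0,1)$. Then $\hat x_0$ lies on the top side of $O_0$, and $L=[y_-,y_+]\times\{\hat s\}$ with $\hat s=s_0+R$.

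If $j=2$ we may assume that $\ell\le D+3R$. Indeed, if the complement of $A(t_0)$ lies in the given square, so do the endpoints of $L$. Otherwise $\hat A(t_0)$ lies in a square of side $D+2R$, and we can shorten $L$ keeping $j=2$, which only strengthens the conclusion. Thus $\varrho\ell\le R$ when $j=2$.

Let $x\in\overline{Q'}$ with $|x_2-s_0|\le3\lambda$. The section of $O_{Q'}(x)$ at a height $\hat x_2\le x_2+R$ with $|\hat x_2-\hat s|\le\lambda$ is
\begin{equation}\label{e:sec}
\bigl[\hat x_2-\tfrac32R-\Lambda_-(Q'),\ \Lambda_+(Q')+\tfrac32R-\hat x_2\bigr]\supset\bigl[x_1-\tfrac12R+\lambda,\ x_1+\tfrac12R-\lambda\bigr].
\end{equation}
Consider the staircases
\[
\{\Lambda_+<y_-+s_0-R/2\},\qquad\{\Lambda_-<-y_++s_0-R/2\}.
\]
Neither contains $Q$, because $O_0$ meets $L$. Let $Q'$ be outside both, and let $x\in A_{Q'}(t)$ with $s_0-r\le x_2\le s_0+3\lambda$. Put $\mu=\min\{x_2-s_0,r\}$. By \eqref{e:sec}, the section of $O_{Q'}(x)$ at height $\hat s+\mu$ has a point within $2r$ of $L$. For small $r$ the hypothesis of (T2) gives $\mu\le a(t-t_0)$, hence \eqref{e:hyp}. If $x_2<s_0-r$, then \eqref{e:hyp} is trivial for $t$ close to $t_0$.

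We use these staircases as walls at the endpoints of $L$ which belong to $\hat A(t_0)$. If instead $(y_+,\hat s)\notin\hat A(t_0)$, we use the right end $\{x_1\ge b_+\}$ with $b_+=y_+-R/4$. By \eqref{e:sec}, the segment $\{b_+\}\times[s_0,s_0+2\lambda]$ misses $A(t_0)$. The top side of $O_0$ lies to the left of $y_+$, so $b_+\ge y_0+8\lambda$. By \eqref{e:Lam}, the cells meeting $\{x_1\le b_+,\ x_2\ge s_0-\lambda\}$ are outside the discarded staircase, so \eqref{e:hyp} holds for the new $U$. The left endpoint is treated in the same way.

Using \eqref{e:Lam} again, we find $\ell_0\ge\ell+R-4\lambda$ for $j=0$, $\ell_0\ge4\lambda$ for $j=1$, and $\ell_0=\ell-R/2\ge16\lambda$ for $j=2$. Proposition \ref{p:micro} gives, in the three cases,
\[
a+\bar g\le\frac2\ell,\qquad a+\bar g\le0,\qquad a+\bar g\le-\frac{2-\varrho}{\ell-R/2}\le-\frac2\ell ,
\]
where the last inequality is equivalent to $\varrho\ell\le R$. This is (T2).
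\end{proof}

\begin{teor}[Effective motion in the chessboard]\label{t:chess}
Let $u_0$ be $1$--Lipschitz for the norm $|\cdot|_\infty$, and let $u$ be the viscosity solution of
\[
u_t=\bigl|\,|u_{x_1}|-|u_{x_2}|\,\bigr|\,\Bigl(\dive\nabla\sigma(\nabla u)-\frac{\alpha+\beta}2\Bigr),\qquad u(\cdot,0)=u_0 .
\]
Let $E_0\subset[-\rho,\rho]^2$ satisfy \eqref{e:init}, let $\eps\le1/(\beta-\alpha)$, and put $C=30+4(\beta-\alpha)\rho$. Then every sequence of discrete flows starting from $E_0$, with $h_m\to0$, satisfies
\[
\{u(\cdot,t)>\delta+C\eps\}\subset\underline E(t)\subset\overline E(t)\subset\{u(\cdot,t)\ge-\delta-C\eps\}\qquad\text{for all }t\ge0 .
\]
In particular, up to null sets, every flat flow starting from $E_0$ lies between these two level sets.
\end{teor}

\begin{proof}
Take $R=C\eps$, and take $D=4\rho+3\eps$ from Remark \ref{r:conf}. Then $R\ge50\lambda$ and $4\varrho D=(\beta-\alpha)\eps D\le R$. For $A=\overline E$, Proposition \ref{p:hat} shows that $\hat A$ is a subflow. By Remark \ref{r:wulff},
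\[
A(0)\subset\{u_0\ge-\delta\},\qquad\hat A(0)\subset\{u_0\ge-\delta-R\}.
\]
Proposition \ref{p:comp} gives $\overline E\subset\{u\ge-\delta-R\}$. The same argument for the complements, with $-g$ and $-u$, gives $\underline E^{\,c}\subset\{u\le\delta+R\}$.
\end{proof}

\begin{rk}[Optimality]\label{r:opt}
The term $C\eps$ cannot be replaced by $o(\eps)$, even for a fixed initial set and $\delta=0$. Let $E_0$ be a large square with a side on the line $x_1=x_2$ of the original coordinates. This line contains centers of $\alpha$--cells for every $\eps$. After a reflection and a translation, the origin is such a center and, writing $x=y(1,-1)+s(1,1)$,
\[
\{|y|\le2,\ -2\le s\le0\}\subset E_0\subset\{s\le0\}.
\]
Let $u_0=\max\{-d_{E_0},-1\}$. Apply Remark \ref{r:conf} and Theorem \ref{t:chess} to the other level sets of $u_0$, and let $\eps\to0$. This gives $u\le-s$ for $0<s<1$ and all $t$.

Choose $\chi(y)$ with Lipschitz constant $C'/\lambda$ such that $-2M\le\chi\le\chi(0)=|\alpha|/2$, and $\chi=-2M$ for $|y|\ge\lambda/8$. For $t\le c\lambda$, with $c>0$ small and independent of $\eps$, the sets
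\[
B(t)=\{s\ge t\chi(y)-\tfrac12(|y|-1)_+\}
\]
are bounded by graphs of slope at most $1$. Moreover $\chi<-g_\eps$ in a neighborhood of these graphs. By Proposition \ref{p:cal}(i), with $Z=-(1,1)$, they form a barrier for the complements in $\{|y|<3/2,\ |s|<1\}$. For small $\eps$ the boundary condition holds by Remark \ref{r:wulff}. Hence $\underline E(c\lambda)$ contains the point $y=0$, $s=c|\alpha|\lambda/4$, at which $u\le-c|\alpha|\eps/8$.
\end{rk}

\begin{rk}[Coordinate squares]
Let $E_0$ be a centered coordinate square of side $\ell_*$, and suppose that $2/\ell_*+\bar g<0$. Consider the octagons bounded by the fixed lines $|x_1|+|x_2|=\ell_*$ and by four coordinate edges whose length solves
\[
\ell'=\frac4\ell+\alpha+\beta,\qquad\ell(0)=\ell_* .
\]
The edges move outward with speed $v=-\bar g-2/\ell\in(0,-\bar g)$. A vertex in the sector $0<x_1<x_2$ has normal velocity $v(\nu_2-\nu_1)\le H(\nu,0)$ in each direction $\nu$ of its normal cone. It follows that the octagons and the closures of their complements are subflows for $H$ and $H^*$, respectively. If $2/\ell_*+\bar g\ge0$, the same holds for the squares with $\ell'=-4/\ell-(\alpha+\beta)$.

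These families depend continuously on $\ell_*$, so by Proposition \ref{p:comp} they are the level sets of $u$. Theorem \ref{t:chess} therefore gives, for flat flows, the limit motion of squares found in \cite{MN}.
\end{rk}

\begin{thebibliography}{99}

\bibitem{ATW} F. Almgren, J. E. Taylor, L. Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993).

\bibitem{AEW} G. Aronsson, L. C. Evans, Y. Wu, \emph{Fast/slow diffusion and growing sandpiles}, J. Differential Equations 131 (1996).

\bibitem{BS} G. Barles, P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991).

\bibitem{BNP} G. Bellettini, M. Novaga, M. Paolini, \emph{Characterization of facet breaking for nonsmooth mean curvature flow in the convex case}, Interfaces Free Bound. 3 (2001).

\bibitem{BGN} A. Braides, M. S. Gelli, M. Novaga, \emph{Motion and pinning of discrete interfaces}, Arch. Ration. Mech. Anal. 195 (2010).

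\bibitem{BMN} A. Braides, A. Malusa, M. Novaga, \emph{Crystalline evolutions with rapidly oscillating forcing terms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 143--175.

\bibitem{BSc} A. Braides, G. Scilla, \emph{Motion of discrete interfaces in periodic media}, Interfaces Free Bound. 15 (2013), 451--476.

\bibitem{CL} L. A. Caffarelli, R. de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math. 54 (2001).

\bibitem{CM} L. A. Caffarelli, R. Monneau, \emph{Counter-example in three dimension and homogenization of geometric motions in two dimension}, Arch. Ration. Mech. Anal. 212 (2014).

\bibitem{CNV} A. Cesaroni, M. Novaga, E. Valdinoci, \emph{Curve shortening flow in heterogeneous media}, Interfaces Free Bound. 13 (2011).

\bibitem{CMNP} A. Chambolle, M. Morini, M. Novaga, M. Ponsiglione, \emph{Existence and uniqueness for anisotropic and crystalline mean curvature flows}, J. Amer. Math. Soc. 32 (2019).

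\bibitem{DKY} N. Dirr, G. Karali, N. K. Yip, \emph{Pulsating wave for mean curvature flow in inhomogeneous medium}, European J. Appl. Math. 19 (2008).

\bibitem{FI} J. Fischer, J. Ingmanns, \emph{Quantitative homogenization of forced geometric motions through random fields of obstacles}, arXiv:2603.12179.

\bibitem{GG} M.-H. Giga, Y. Giga, \emph{Generalized motion by nonlocal curvature in the plane}, Arch. Ration. Mech. Anal. 159 (2001).

\bibitem{GP1} Y. Giga, N. Po\v{z}\'ar, \emph{A level set crystalline mean curvature flow of surfaces}, Adv. Differential Equations 21 (2016); arXiv:1601.01802.

\bibitem{GP2} Y. Giga, N. Po\v{z}\'ar, \emph{Approximation of general facets by regular facets with respect to anisotropic total variation energies and its application to crystalline mean curvature flow}, Comm. Pure Appl. Math. 71 (2018); arXiv:1702.05220.

\bibitem{GP3} Y. Giga, N. Po\v{z}\'ar, \emph{Viscosity solutions for the crystalline mean curvature flow with a nonuniform driving force term}, arXiv:2006.04375.

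\bibitem{LS} P.-L. Lions, P. E. Souganidis, \emph{Homogenization of degenerate second-order PDE in periodic and almost periodic environments and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005).

\bibitem{MN} A. Malusa, M. Novaga, \emph{Crystalline evolutions in chessboard-like microstructures}, Netw. Heterog. Media 13 (2018), 493--513; arXiv:1710.06775.

\bibitem{Pr} L. Prigozhin, \emph{Variational model of sandpile growth}, European J. Appl. Math. 7 (1996).

\end{thebibliography}

\end{document}
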